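\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[The Local--Global Principle for Systems of Quadratic Forms]
{An Elementary Proof of the Local--Global Principle for Systems of Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

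\begin{document}

\begin{abstract}
U.\,A.~First extended Pfister's local--global principle to systems of
quadratic forms in two ways: by a trace form criterion valid for all systems,
and by a closure criterion for nonsingular pairs. We give short,
self-contained proofs of both. They use no theory of central simple algebras,
no hermitian categories and no canonical forms. The closure criterion,
originally proved under a hypothesis on the base field, is obtained over all
fields of characteristic not $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ in which $2\neq 0$, and a system $\{q_i\}_{i\in I}$ of possibly
degenerate quadratic forms on a finite-dimensional $K$-vector space $V$. The
system is \emph{hyperbolic} if $V=U\oplus U'$ with every $q_i$ vanishing on $U$
and on $U'$. The orthogonal sum of $n$ copies of the system is written
$n\times\{q_i\}_{i\in I}$. By a theorem of Pfister
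\cite[Theorem~2.7.3]{Sch85}, a single unimodular form has a hyperbolic multiple
exactly when all its signatures vanish. First \cite{First} found two extensions
of this theorem to systems, and our aim is to simplify their proofs.

Both involve the \emph{algebra of adjoints}
\[
A=\{(\phi,\psi^\op)\in\End(V)\times\End(V)^\op :
q_i(\psi x,y)=q_i(x,\phi y)\text{ for all }i,x,y\}.
\]
It carries the involution $(\phi,\psi^\op)^\sigma=(\psi,\phi^\op)$ and the
\emph{involution-trace form} $q_{A,\sigma}(x)=\Tr_{A/K}(x^\sigma x)$, where
$\Tr_{A/K}$ is the trace of left multiplication. We write $\sgn q=0$ when a form
$q$ has signature $0$ at every ordering of $K$.

\begin{introthm}[First]\label{TH:A}
Some multiple $n\times\{q_i\}_{i\in I}$, $n\geq1$, is hyperbolic if and only if
$\sgn q_{A,\sigma}=0$. The least such $n$, when there is one, is a power of $2$.
\end{introthm}

This comes from a statement about arbitrary finite-dimensional algebras with
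involution (Theorem~\ref{TH:alg}). Its central simple case is due to Lewis and
Unger \cite{LU} and was reproved by Becher and Unger \cite{BU}; see \cite{AU}
for Azumaya algebras. The proof in \cite{First} builds on that case. It computes
$q_{A,\sigma}$ along the radical filtration, applies the classification of
simple algebras with involution over a real closed field, and returns to $K$
through a lemma of Lewis and Unger on quadratic extensions and the theorem of
Bayer-Fluckiger and Lenstra \cite{BL} on extensions of odd degree.

We need none of these results, nor Pfister's theorem itself. Over a real closed
field, we adjoin $\ii=\sqrt{-1}$, extend $\sigma$ to a \emph{conjugate-linear}
involution $*$, and split off as large a hyperbolic part as possible. In what
remains, self-adjoint elements have real eigenvalues, because a nonreal one
would let us split off more. For $x=s+\ii t$ with $s,t$ self-adjoint, this gives
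\[
\Tr(x^*x)=\Tr(s^2)+\Tr(t^2)\geq 0,
\]
so the signature can vanish only if nothing remains. One transfer argument then
takes us from the real closures of $K$ to $K$.

\medskip

The same inequality proves First's second theorem. The \emph{closure}
$\Cl\{q_1,q_2\}$, a notion due to J.~Wilson, consists of the quadratic forms $q$
on $V$ for which $\{q_1,q_2,q\}$ and $\{q_1,q_2\}$ have the same algebra of
adjoints. The pair is \emph{nonsingular} if $\det(X_1q_1+X_2q_2)$ is a nonzero
polynomial, that is, if its span over some extension of $K$ contains a
unimodular form.

\begin{introthm}\label{TH:B}
A nonsingular pair $\{q_1,q_2\}$ has a hyperbolic multiple if and only if
$\sgn q=0$ for all $q\in\Cl\{q_1,q_2\}$.
\end{introthm}

In \cite[Theorems~B and~6.1]{First}, this is proved with hermitian categories
and Kronecker modules, for fields satisfying a sign interpolation condition~(E),
such as number fields and real closed fields. Here $K$ is unrestricted, even
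though (E) can fail (Remark~\ref{RM:E}). Xu \cite{Xu} has shown that
nonsingularity cannot be dropped.

Several of our tools are classical, and we prove them so that the whole argument
can be read in one place. Lemma~\ref{LM:witt} is a version of Witt's
decomposition and cancellation theorems; compare \cite[Proposition~5.12]{BFM}.
Controlling torsion in Witt groups by transfers is an idea of Scharlau
\cite{Sch70}; see also \cite{Dress} and \cite[Theorem~3.1.1]{BPS}. The
inequality above is an easy trace analogue of the Shirali--Ford theorem
\cite{SF} on Banach $*$-algebras. The passage from systems to algebras is the
one used in \cite[\S4]{First}.

Section~\ref{sec:prelim} contains two lemmas on orderings.
Section~\ref{sec:alg} treats algebras with involution, and
Sections~\ref{sec:A} and~\ref{sec:B} deduce Theorems~\ref{TH:A}
and~\ref{TH:B}.

\section{Preliminaries}\label{sec:prelim}

Vector spaces, algebras and modules have finite dimension over the relevant base
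field. A quadratic form and its symmetric bilinear form share a name, and a
subscript field indicates extension of scalars. For an ordering $P$ of $K$, we
write $\sgn_P$ for the signature at $P$ and $K_P$ for the real closure. A form
isometric to its negative has signature $0$. This applies to hyperbolic forms,
degenerate or not, by means of the map $u+u'\mapsto u-u'$ on $U\oplus U'$.

The Witt ring of $K$ is denoted $W(K)$. The following fact goes back to Harrison
and to Lorenz and Leicht \cite{LL}.

\begin{lem}\label{LM:ordering}
Let $\chi:W(K)\to D$ be a ring homomorphism into a field of characteristic not
$2$. Then $K$ has an ordering $P$ such that $\chi(\rho)=(\sgn_P\rho)\cdot1_D$
for all $\rho$.
\end{lem}

\begin{proof}
The map $a\mapsto\chi\langle a\rangle$ is a homomorphism $K^\times\to\{\pm1\}$
taking $-1$ to $-1$. Let $P$ be its kernel. If $a,b\in P$, then $a+b\neq0$, and
the isometry $\langle a,b\rangle\cong\langle a+b,ab(a+b)\rangle$ gives
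$2=2\chi\langle a+b\rangle$, so $a+b\in P$. Thus $P$ is an ordering, and the
formula follows by diagonalizing $\rho$.
\end{proof}

\begin{lem}\label{LM:signs}
Let $P$ be an ordering of $K$, let $p\in K[X]$ be irreducible, and let
$\alpha_1,\dots,\alpha_r$ be its roots in $K_P$. Let $c_1,\dots,c_r$ lie in a
field $D$ of characteristic not $2$. If $\sum_jc_j\sgn g(\alpha_j)=0$ for all
$g\in K[X]$ prime to $p$, then every $c_j$ is $0$.
\end{lem}

\begin{proof}
The maps $g\mapsto\sgn g(\alpha_j)$ are characters
$(K[X]/(p))^\times\to D^\times$. By Dedekind's independence of characters, it
suffices to show that they are distinct, which is a case of Thom's lemma.
Suppose that roots $\alpha<\beta$ give the same character. Then each derivative
$p^{(l)}$, $1\leq l\leq\deg p$, has the same nonzero sign at $\alpha$ and
$\beta$. By descending induction on $l$, it is monotone on $[\alpha,\beta]$, and
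hence keeps that sign throughout. So $p$ is strictly monotone on
$[\alpha,\beta]$, although $p(\alpha)=p(\beta)$.
\end{proof}

\section{Algebras with Involution and Their Trace Forms}\label{sec:alg}

Let $(A,\sigma)$ be any $K$-algebra with a $K$-linear involution, and define
$q_{A,\sigma}$ as before. We call $(A,\sigma)$ \emph{hyperbolic} if
$1=h+h^\sigma$ for an idempotent $h$. This property passes from the source to
the target of any homomorphism of algebras with involution. An element $u$ is
\emph{skew} if $u^\sigma=-u$.

For a unimodular quadratic space $(U,\rho)$, let $\rho\otimes(A,\sigma)$ be the
algebra $\End(U)\otimes_KA$, equipped with the tensor product of the
$\rho$-adjoint involution and $\sigma$. For $\rho=n\times\langle1\rangle$ we get
$\mathrm{M}_n(A)$ with the involution $(a_{jk})\mapsto(a_{kj}^\sigma)$, which is
denoted $n\times(A,\sigma)$. All these involutions will again be called
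$\sigma$. In this section we prove \cite[Theorem~3.3]{First}:

\begin{thm}\label{TH:alg}
Some $n\times(A,\sigma)$, $n\geq1$, is hyperbolic if and only if
$\sgn q_{A,\sigma}=0$. The least such $n$, when there is one, is a power of $2$.
\end{thm}

By a \emph{Witt decomposition} of $(A,\sigma)$ we mean an expression
$1=e+e^\sigma+f$ as a sum of pairwise orthogonal idempotents such that
\begin{equation}\label{EQ:witt}
f-u\text{ is invertible in }fAf\text{ for every skew }u\in fAf.
\end{equation}
Note that $f^\sigma=f$.

\begin{lem}\label{LM:witt}
\begin{enumerate}[label=(\roman*)]
\item $(A,\sigma)$ has a Witt decomposition $1=e+e^\sigma+f$.
\item For any such decomposition, $(A,\sigma)$ is hyperbolic if and only if
$f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Among the decompositions $1=e+e^\sigma+f$ into orthogonal idempotents
($e=0$ gives one), choose one with $\dim fAf$ minimal. If $u$ violates
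\eqref{EQ:witt}, then $1$ is a root of its minimal polynomial in $fAf$. Hence
the commutative, $\sigma$-stable subalgebra $K[u]$ of $fAf$ contains an
idempotent $\veps\neq0$ with $(u-f)^m\veps=0$ for some $m$. Applying $\sigma$
gives $(u+f)^m\veps^\sigma=0$. As $(X-1)^m$ and $(X+1)^m$ are coprime,
$\veps\veps^\sigma=0$. Replacing $e$ by $e+\veps$ now contradicts minimality.

(ii) One direction is trivial. For the other, let $1=h+h^\sigma$ with $h$
idempotent. We may divide by $\Jac A$: it contains no nonzero idempotent, and
\eqref{EQ:witt} survives because a skew element with a lift $x\in fAf$ has the
skew lift $\frac12(x-x^\sigma)$. Now every right ideal $M$ is generated by an
idempotent. Put $M^\perp=\{y\in A: M^\sigma y=0\}$. Since
$(\veps A)^\perp=(1-\veps^\sigma)A$ for idempotents $\veps$, we have
$M^{\perp\perp}=M$, so $\perp$ interchanges sums and intersections.

Take $M=hA=M^\perp$ and $N=eA\subseteq N^\perp=(e+f)A$. For
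$x\in M\cap N^\perp$,
\[
0=x^\sigma x=x^\sigma(e^\sigma+f)(e+f)x=(fx)^\sigma(fx).
\]
Let $\veps$ be an idempotent generating the right ideal $f(M\cap N^\perp)$.
Replacing it by $\veps f$, we may assume that $\veps\in fAf$. The displayed
equation gives $\veps^\sigma\veps=0$, so $(f-(\veps-\veps^\sigma))\veps=0$, and
$\veps=0$ by \eqref{EQ:witt}. Thus $M\cap N^\perp\subseteq N$. Applying $\perp$
yields $N^\perp\subseteq M+N$, whence $N^\perp=(M\cap N^\perp)+N=N$ and $f=0$.
\end{proof}

\begin{cor}\label{CR:ideal}
There is an ideal $\Ann(A,\sigma)$ of $W(K)$ such that $\rho\otimes(A,\sigma)$
is hyperbolic if and only if the class of $\rho$ lies in $\Ann(A,\sigma)$.
\end{cor}

\begin{proof}
Say that $\rho$ \emph{kills} $A$ if $\rho\otimes(A,\sigma)$ is hyperbolic.
Hyperbolic forms kill $A$, and if $\rho$ kills $A$, then so does every
$\rho'\otimes\rho$; in both cases a tensor factor is hyperbolic. It remains to
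show that, when $\rho$ kills $A$, the form $\rho\oplus\rho'$ kills $A$ if and
only if $\rho'$ does. The diagonal blocks of
$(\rho\oplus\rho')\otimes(A,\sigma)$ are $\rho\otimes(A,\sigma)$ and
$\rho'\otimes(A,\sigma)$. They have Witt decompositions $h+h^\sigma+0$ and
$e+e^\sigma+f$, and then $(h+e)+(h+e)^\sigma+f$ is a Witt decomposition of the
whole algebra. By Lemma~\ref{LM:witt}(ii), both conditions say that $f=0$.
\end{proof}

For the next two statements, let $K$ be real closed, so that $C=K[\ii]$ is
algebraically closed. The \emph{complexification} of $(A,\sigma)$ is $B=A_C$
with the $K$-linear involution $(a+\ii b)^*=a^\sigma-\ii b^\sigma$. If it is
hyperbolic, then so is $2\times(A,\sigma)$, because of the homomorphism
\begin{equation}\label{EQ:double}
(B,*)\to2\times(A,\sigma),\qquad
a+\ii b\mapsto\begin{bmatrix}a&-b\\ b&a\end{bmatrix}.
\end{equation}
Fix a Witt decomposition $1=e+e^*+f$ of $(B,*)$.

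\begin{lem}\label{LM:positive}
Let $M$ be a left $fBf$-module, viewed as a $C$-vector space.
\begin{enumerate}[label=(\roman*)]
\item If $s=s^*\in fBf$, then the eigenvalues of $s$ on $M$ lie in $K$.
\item If $x\in fBf$, then $\Tr(x^*x|_M)$ is a nonnegative element of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha+\ii\beta$ were an eigenvalue with $\alpha,\beta\in K$ and
$\beta\neq0$, then the skew element $(s-\alpha f)/(\ii\beta)$ would have
eigenvalue $1$, against \eqref{EQ:witt}.

(ii) Write $x=s+\ii t$ with $s=s^*$ and $t=t^*$ in $fBf$. Then
$x^*x=s^2+t^2+\ii(st-ts)$, and its trace is the sum of the squares of the
eigenvalues of $s$ and $t$.
\end{proof}

\begin{prp}\label{PR:real}
If $K$ is real closed and $\sgn q_{A,\sigma}=0$, then $2\times(A,\sigma)$ is
hyperbolic.
\end{prp}

\begin{proof}
The form $Q(x)=\Tr_{B/K}(x^*x)$ satisfies
$Q(a+\ii b)=2q_{A,\sigma}(a)+2q_{A,\sigma}(b)$, so $\sgn Q=0$. Put
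$(e_1,e_0,e_{-1})=(e,f,e^*)$ and $B_{j,k}=e_jBe_k$. Since $e_j^*=e_{-j}$ and
$\Tr_{B/K}(xy)=\Tr_{B/K}(yx)$, the spaces $B_{j,k}$ and $B_{l,m}$ are
$Q$-orthogonal unless $(l,m)=(-j,-k)$. So $Q$ is the orthogonal sum of a
hyperbolic form and its restriction to $B_{0,0}=fBf$, which must then have
signature $0$. On $fBf$ we have $Q(x)=2\Tr(x^*x|_{fB})\geq0$ by
Lemma~\ref{LM:positive}, so $Q$ vanishes there. Hence $\dim_KfB=Q(f)=0$. Thus
$f=0$, and \eqref{EQ:double} finishes the proof.
\end{proof}

Now let $K$ be arbitrary again, possibly without orderings.

\begin{prp}\label{PR:global}
If $(A,\sigma)_{K_P}$ is hyperbolic for every ordering $P$ of $K$, then
$2^k\times(A,\sigma)$ is hyperbolic for some $k\geq0$.
\end{prp}

\begin{proof}
Otherwise $\Ann(A,\sigma)$ contains no power of $2$, and so lies in a prime
ideal of $W(K)$ not containing $2$. This gives a homomorphism $\chi:W(K)\to D$
that vanishes on $\Ann(A,\sigma)$, with $D$ a field of characteristic not $2$.
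Let $P$ be the ordering from Lemma~\ref{LM:ordering}. An idempotent of $A_{K_P}$
has finitely many coordinates, so $(A,\sigma)_L$ is hyperbolic for some finite
extension $L=K(\alpha)\subseteq K_P$. Let $p$ be the minimal polynomial of
$\alpha$ and let $\alpha_1,\dots,\alpha_r$ be its roots in $K_P$. Note that
$r\geq1$.

For $g\in K[X]$ prime to $p$, consider the unimodular form
$\rho_g(x)=\Tr_{L/K}(g(\alpha)x^2)$ on $L$. Multiplication by an element of $L$
is self-adjoint for $\rho_g$, so the inclusion $L\to\End_K(L)$ induces a
homomorphism $(A,\sigma)_L\to\rho_g\otimes(A,\sigma)$. Therefore
$\rho_g\in\Ann(A,\sigma)$.

The algebra $L\otimes_KK_P$ is a product of $r$ copies of $K_P$ and some copies
of $K_P[\ii]$. The former contribute $\langle g(\alpha_1),\dots,g(\alpha_r)\rangle$
to $(\rho_g)_{K_P}$. The latter contribute forms of signature $0$, since
$x\mapsto\ii x$ changes their sign. Hence
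\[
\sum_{j=1}^r\sgn g(\alpha_j)=\chi(\rho_g)=0\quad\text{in }D
\]
for all $g$ prime to $p$. This contradicts Lemma~\ref{LM:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:alg}]
Suppose that $1=h+h^\sigma$ for an idempotent $h$ of $A'=\mathrm{M}_n(A)$. Then
$q_{A',\sigma}$ vanishes on $hA'$ and $h^\sigma A'$, so it is hyperbolic. As
$q_{A',\sigma}((a_{jk}))=n\sum_{j,k}q_{A,\sigma}(a_{jk})$, we get
$n^2\sgn_Pq_{A,\sigma}=0$ for every ordering $P$.

Conversely, let $\sgn q_{A,\sigma}=0$. Involution-trace forms commute with
extension of scalars, so Proposition~\ref{PR:real} shows that
$2\times(A,\sigma)$ is hyperbolic over every $K_P$. By
Proposition~\ref{PR:global}, the preimage of $\Ann(A,\sigma)$ under
$\Z\to W(K)$ contains a power of $2$. Being an ideal of $\Z$, it is generated by
a power of $2$.
\end{proof}

\section{Proof of Theorem~\ref{TH:A}}\label{sec:A}

From now on, $(A,\sigma)$ is the algebra of adjoints of the given system.
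Theorem~\ref{TH:A} is the combination of Theorem~\ref{TH:alg} and the following
lemma.

\begin{lem}\label{LM:dictionary}
$n\times\{q_i\}_{i\in I}$ is hyperbolic if and only if $n\times(A,\sigma)$ is.
\end{lem}

\begin{proof}
A pair of block matrices $((\phi_{jk}),(\psi_{jk})^\op)$ lies in the algebra of
adjoints of $n\times\{q_i\}_{i\in I}$ exactly when all the pairs
$a_{jk}=(\phi_{jk},\psi_{kj}^\op)$ lie in $A$. Sending it to $(a_{jk})$
identifies that algebra with involution with $n\times(A,\sigma)$. So we may take
$n=1$.

The idempotents $h$ of $\End(V)\times\End(V)^\op$ with $h+h^\sigma=1$ are the
pairs $(\phi,(1-\phi)^\op)$ with $\phi^2=\phi$. Such a pair lies in $A$ if and
only if $q_i((1-\phi)x,y)=q_i(x,\phi y)$ for all $i,x,y$. Subtracting
$q_i((1-\phi)x,\phi y)$ turns this into
\[
q_i((1-\phi)x,(1-\phi)y)=q_i(\phi x,\phi y),
\]
which holds identically if and only if each $q_i$ vanishes on $\im\phi$ and on
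$\ker\phi$.
\end{proof}

\section{Proof of Theorem~\ref{TH:B}}\label{sec:B}

The argument rests on the following computation. The form $[x,N^{k-1}y]$ in it
is familiar from the sign characteristic of a self-adjoint operator; see
\cite{GLR}.

\begin{lem}\label{LM:nilpotent}
Let $R$ be real closed, and let $[\ ,\ ]$ be a unimodular hermitian form on an
$R[\ii]$-vector space, linear in the second variable. Let $N$ be a self-adjoint
operator with $N^k=0$, $k\geq1$. For all vectors $x,y$, there is an operator $T$
commuting with $N$ such that
\[
\Tr(T^*T)=k\,[x,N^{k-1}x]\,[y,N^{k-1}y].
\]
\end{lem}

\begin{proof}
With all indices nonnegative, put
\[
Tv=\sum_{a+b=k-1}[N^by,v]N^ax,\qquad\text{so that}\qquad
T^*v=\sum_{c+d=k-1}[N^cx,v]N^dy.
\]
Both $NTv$ and $TNv$ equal $\sum_{a+b=k}[N^by,v]N^ax$. Moreover,
\[
\Tr(T^*T)=\sum_{a+b=c+d=k-1}[x,N^{a+c}x]\,[y,N^{b+d}y].
\]
The two exponents add up to $2k-2$, so only the $k$ terms in which both equal
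$k-1$ can be nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:B}]
If $n\times\{q_1,q_2\}$ is hyperbolic and $q\in\Cl\{q_1,q_2\}$, then
$n\times\{q_1,q_2,q\}$ is hyperbolic by Lemma~\ref{LM:dictionary}, so
$\sgn q=0$.

For the converse, fix an ordering $P$, put $R=K_P$ and $C=R[\ii]$, and let
$1=e+e^*+f$ be a Witt decomposition of the complexification $(B,*)$ of
$(A,\sigma)_R$. By \eqref{EQ:double}, Proposition~\ref{PR:global} and
Lemma~\ref{LM:dictionary}, it suffices to prove that $f=0$.

Being ordered, $K$ is infinite. After an invertible linear change of the pair,
which affects neither $A$ nor the closure, $q_1$ is therefore unimodular. Write
$q_2(x,y)=q_1(x,Jy)$, with $J$ self-adjoint. A pair $(\phi,\psi^\op)$ lies in $A$
exactly when $\psi$ is the $q_1$-adjoint of $\phi$ and $\phi J=J\phi$.
Consequently, for each $g\in K[X]$, the form $q_1(x,g(J)y)$ lies in
$\Cl\{q_1,q_2\}$, and so has signature $0$.

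Extend $q_1$ to a hermitian form $[\ ,\ ]$ on $V_C$. Then $B$ is the centralizer
of $J$ in $\End_C(V_C)$, the involution $*$ is the adjoint, and $fBf$ is the
centralizer of $J$ on $U=fV_C$. The hermitian form $[x,g(J)y]$ vanishes on $eV_C$
and on $e^*V_C$, and both spaces are orthogonal to $U$ with respect to it. Hence
\begin{equation}\label{EQ:zero}
[x,g(J)y]\text{ has signature $0$ on $U$, for all }g\in K[X].
\end{equation}
By Lemma~\ref{LM:positive}(i), the eigenvalues of $J|_U$ lie in $R$. So the
unimodular hermitian space $U$ is the orthogonal sum of the generalized
eigenspaces $U_\alpha$, $\alpha\in R$.

Suppose that $U\neq0$. The polynomials in $K[X]$ that annihilate $J|_U$ form a
nonzero proper ideal. Write its generator as $pm$, with $p\in K[X]$ irreducible.
If $p(\alpha)\neq0$, then $m(J)=0$ on $U_\alpha$. If $p(\alpha)=0$, then the
root is simple, so $(J-\alpha)m(J)=0$ and $g(J)m(J)=g(\alpha)m(J)$ on
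$U_\alpha$. Let $c_\alpha$ be the signature of $[x,m(J)y]$ on $U_\alpha$.
Applied to $gm$, statement \eqref{EQ:zero} reads
\[
\sum_{\alpha\in R,\ p(\alpha)=0}c_\alpha\sgn g(\alpha)=0
\qquad\text{for all }g\in K[X].
\]
By Lemma~\ref{LM:signs} with $D=\Q$, every $c_\alpha$ is $0$.

Since $m(J)|_U\neq0$, there is a root $\alpha$ of $p$ with
$m(J)|_{U_\alpha}\neq0$. Let $N=(J-\alpha)|_{U_\alpha}$, with
$N^k=0\neq N^{k-1}$. The operator $m(J)|_{U_\alpha}$ lies in $R[N]$ and is
annihilated by $N$, so it is a nonzero $R$-multiple of $N^{k-1}$. Thus
$[x,N^{k-1}y]$ is a nonzero hermitian form of signature $0$, and there are
$x,y\in U_\alpha$ with $[x,N^{k-1}x]>0>[y,N^{k-1}y]$. Extend the operator $T$ of
Lemma~\ref{LM:nilpotent} by zero on the other generalized eigenspaces. Then
$T\in fBf$ and $\Tr(T^*T|_U)<0$, contradicting Lemma~\ref{LM:positive}(ii).
Hence $U=0$, that is, $f=0$.
\end{proof}

\begin{remark}\label{RM:E}
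Condition (E) of \cite[\S6]{First}, conjectured there for all fields, asks that
any prescribed nonzero signs at finitely many points of any $K_P$ be attained by
a polynomial in $K[X]$. It fails for $K=\Q(s^2,t^2)$, where $s,t$ are
indeterminates. Order $\Q(s,t)$ by giving each polynomial the sign of its
lexicographically leading coefficient, and let $P$ be the induced ordering of
$K$, so that $\Q(s,t)\subseteq K_P$. For each $g\in K[X]$ there are integers
$a,b$ such that
\[
\sgn g(\veps s+\delta t)=\veps^a\delta^b\sgn g(s+t)
\qquad(\veps,\delta\in\{\pm1\}).
\]
The product of these four signs is never $-1$. The linear independence of
Lemma~\ref{LM:signs}, which takes the place of (E) above, holds over every
ordered field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AU}
V.~Astier and T.~Unger,
\emph{Pfister's local-global principle for Azumaya algebras with involution},
Doc. Math. \textbf{30} (2025), 1325--1364.

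\bibitem{BFM}
E.~Bayer-Fluckiger, U.\,A.~First and D.\,A.~Moldovan,
\emph{Hermitian categories, extension of scalars and systems of sesquilinear
forms}, Pacific J. Math. \textbf{270} (2014), 1--26.

\bibitem{BL}
E.~Bayer-Fluckiger and H.\,W.~Lenstra, Jr.,
\emph{Forms in odd degree extensions and self-dual normal bases},
Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem{BPS}
E.~Bayer-Fluckiger, R.~Parimala and J-P.~Serre,
\emph{Hasse principle for $G$-trace forms},
Izv. Math. \textbf{77} (2013), 437--460.

\bibitem{BU}
K.\,J.~Becher and T.~Unger,
\emph{Weakly hyperbolic involutions},
Expo. Math. \textbf{36} (2018), 78--97.

\bibitem{Dress}
A.~Dress,
\emph{A note on Witt rings},
Bull. Amer. Math. Soc. \textbf{79} (1973), 738--740.

\bibitem{First}
U.\,A.~First,
\emph{Pfister's local--global principle and systems of quadratic forms},
Bull. Lond. Math. Soc. \textbf{52} (2020). References are to arXiv:1909.07135.

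\bibitem{GLR}
I.~Gohberg, P.~Lancaster and L.~Rodman,
\emph{Indefinite Linear Algebra and Applications},
Birkh\"auser, Basel, 2005.

\bibitem{LU}
D.\,W.~Lewis and T.~Unger,
\emph{A local-global principle for algebras with involution and hermitian
forms}, Math. Z. \textbf{244} (2003), 469--477.

\bibitem{LL}
F.~Lorenz and J.~Leicht,
\emph{Die Primideale des Wittschen Ringes},
Invent. Math. \textbf{10} (1970), 82--88.

\bibitem{Sch70}
W.~Scharlau,
\emph{Induction theorems and the structure of the Witt group},
Invent. Math. \textbf{11} (1970), 37--44.

\bibitem{Sch85}
W.~Scharlau,
\emph{Quadratic and Hermitian Forms},
Grundlehren Math. Wiss. 270, Springer, Berlin, 1985.

\bibitem{SF}
S.~Shirali and J.\,W.\,M.~Ford,
\emph{Symmetry in complex involutory Banach algebras. II},
Duke Math. J. \textbf{37} (1970), 275--280.

\bibitem{Xu}
S.~Xu,
\emph{Adjoint closures of singular quadratic pencils and First's Pfister-type
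conjecture}, arXiv:2608.21017 (2026).

\end{thebibliography}

\end{document}
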